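\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\tb}{\widetilde\beta_n}
\newcommand{\B}{\mathcal{B}_n}

\begin{document}

\title[Betti numbers above the critical dimension]{A short proof of the limit theorems for Betti numbers above the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiparameter random simplicial complex, Betti number, M\"obius inversion, cumulant, central limit theorem, lower tail.}

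\begin{abstract}
Owada and Samorodnitsky proved a strong law of large numbers, a central limit theorem and a lower tail estimate for the Betti numbers of the multiparameter random simplicial complex above its critical dimension. We give a short proof of all three results. M\"obius inversion turns the Betti number into a linear combination of subcomplex counts, and one combinatorial estimate bounds all the cumulants of this combination, once large subcomplexes are discarded. The lower tail is reduced to a binomial probability. The proof dispenses with an extra hypothesis in the central limit theorem and improves the constants in the tail estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the homology of a large random simplicial complex in the dimensions where the complex is sparse. The model is the \emph{multiparameter random simplicial complex} $X([n],\bp)$ of Costa and Farber \cite{CF16,CF17}, with $\bp=(p_1,\dots,p_{n-1})$. Its vertex set is $[n]=\{1,\dots,n\}$. For $i=1,2,\dots$ in turn, every $i$-dimensional simplex whose boundary is already present becomes a face with probability $p_i$, independently of the others. Special cases include the Erd\H{o}s--R\'enyi graph, the random clique complex \cite{K09}, and the complexes of Linial, Meshulam and Wallach \cite{LM,MW}.

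When the $p_i$ are powers of $n$, one Betti number typically dominates all the others, and its dimension is called \emph{critical} \cite{CF17}. Limit theorems in that dimension can be found in \cite{KM,OST}, and thresholds for the vanishing of cohomology in \cite{F}. More recently, Kogan \cite{Ko} has studied collapsibility in this model, and Hino and Kanazawa \cite{HK} have proved laws of large numbers for persistent Betti numbers in the constant-degree regime. Above the critical dimension, Owada and Samorodnitsky \cite{OS} established a strong law of large numbers (SLLN), a central limit theorem (CLT), and a lower bound on lower tail probabilities. We know of no other proof of these three results.

The argument in \cite{OS} writes the Betti number as a sum over \emph{maximal} strongly connected subcomplexes. Maximality depends on faces outside the subcomplex, and the resulting covariances are estimated case by case. The CLT then comes from Stein's method, the SLLN from a comparison along subsequences, and the tail estimate from the work of Janson and Warnke \cite{JW}. We sum instead over \emph{all} subcomplexes of a certain kind, with signed coefficients, so that each summand only asks for a given set of faces to be present. A single bound on cumulants then yields both the SLLN and the CLT. The tail estimate needs only first moments and Harris's inequality.

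Section \ref{s:setup} fixes the parameters and states the theorems, and Section \ref{s:proofs} proves them. Two elementary computations are collected in the Appendix.

Several of the ideas have earlier sources. Splitting a complex into strongly connected pieces, counting faces one vertex at a time, and discarding large pieces are techniques of \cite{K09,F,OST}. In particular, Lemma \ref{l:weight}$(i)$ is a version of \cite[Lemma 3.3]{OS}. The M\"obius coefficients below are analogous to Crapo's invariant \cite{C}, which vanishes on disconnected matroids; polynomial expansions of expected Betti numbers also appear in \cite{T}. The moment and cumulant method for subgraph counts is that of Ruci\'nski \cite{R} and Janson \cite{J}. For the lower tail, the reduction to a count of simplex boundaries is taken from \cite{OS}, and the strategy of making low-dimensional faces scarce from \cite{JW,OS}. The comparison with a binomial variable is a case of a convex order inequality of Denuit, Dhaene and Ribas \cite{DDR}. We prove everything we use, except for Harris's inequality and textbook facts about moments and cumulants. The upper bound for the lower tail conjectured in \cite{OS} is not addressed here.

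Homology is taken over an arbitrary fixed field. We write $f_i(K)$ for the number of $i$-faces of a complex $K$, $a\wedge b$ for $\min\{a,b\}$, and $\Rightarrow$ for weak convergence. The normal law with mean $0$ and variance $v$ is $\mathcal N(0,v)$. Limits are taken as $n\to\infty$, and implied constants may depend on anything except $n$. Numbered references to \cite{OS} are to its arXiv version.

\section{Setup and main results}\label{s:setup}

We work in the setting of \cite{OS}. Let $p_i=n^{-\al_i}$ with fixed $\al_i\in[0,\infty]$, and put
$$
\psi_j:=\sum_{i=1}^j\binom ji\al_i,\qquad
\tau_j:=j+1-\sum_{i=1}^j\binom{j+1}{i+1}\al_i,\qquad
q:=\min\{i\ge1:\al_i>0\}.
$$
Suppose that there is a critical dimension $k\ge q$, meaning that $\psi_k<1<\psi_{k+1}$. Fix $m\ge k+1$ and write $\beta_{m,n}:=\beta_m(X([n],\bp))$. Our standing assumption is
\begin{equation}\label{e:assump}
\theta:=\tau_{m+1}+\al_{m+1}>0\qquad\text{and}\qquad 0<\al_{m+1}<\infty .
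\end{equation}
It implies that $\al_1,\dots,\al_{m+1}$ are finite. The asymptotic mean and variance of $\beta_{m,n}$ are
$$
a_n:=\frac{n^\theta}{(m+2)!},\qquad
s_n^2:=\frac{n^{2\theta-\tau_q}}{(q+1)!\,((m-q+1)!)^2}+\frac{n^\theta}{(m+2)!},
$$
in the sense of the next two theorems.

\begin{theorem}\label{t:SLLN}
Assume \eqref{e:assump}. Then $\beta_{m,n}/n^\theta\to1/(m+2)!$ almost surely, however the complexes for different $n$ are coupled.
\end{theorem}

\begin{theorem}\label{t:CLT}
Assume \eqref{e:assump}. Then
$$
\frac{\beta_{m,n}-\E[\beta_{m,n}]}{s_n}\Rightarrow\mathcal N(0,1).
$$
Equivalently, with $v_1:=1/\big((q+1)!\,((m-q+1)!)^2\big)$ and $v_2:=1/(m+2)!$,
\begin{itemize}
\item[$(i)$] if $\theta>\tau_q$, then $(\beta_{m,n}-\E[\beta_{m,n}])/n^{\theta-\tau_q/2}\Rightarrow\mathcal N(0,v_1)$;
\item[$(ii)$] if $\theta<\tau_q$, then $(\beta_{m,n}-\E[\beta_{m,n}])/n^{\theta/2}\Rightarrow\mathcal N(0,v_2)$;
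\item[$(iii)$] if $\theta=\tau_q$, then $(\beta_{m,n}-\E[\beta_{m,n}])/n^{\theta/2}\Rightarrow\mathcal N(0,v_1+v_2)$.
\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.3 of \cite{OS}, with two differences in the CLT. First, we do not assume condition (2.6) of \cite{OS}; Remark \ref{r:cond} shows that it follows from \eqref{e:assump}. Second, the statement in \cite{OS} displays the reciprocals of $v_1$, $v_2$ and $v_1+v_2$. This is a misprint: the proof there normalizes by the variance computed in \cite[Lemma 4.3]{OS}, which agrees with $s_n^2$.
\end{remark}

For the lower tail, let $h(\vep):=\vep+(1-\vep)\log(1-\vep)$. Since $\log(1-\vep)\le-\vep$, we have $h(\vep)\le\vep^2$.

\begin{theorem}\label{t:LD}
Assume \eqref{e:assump} and let $\vep\in(0,1)$. Then
\begin{align*}
(i)\qquad&\liminf_{n\to\infty}\frac1{n^{\tau_q}}\log\P\big(\beta_{m,n}\le(1-\vep)a_n\big)\ge-\frac{h(\vep)}{(q+1)!},\\
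(ii)\qquad&\liminf_{n\to\infty}\frac1{n^{\theta}}\log\P\big(\beta_{m,n}\le(1-\vep)a_n\big)\ge-\frac{h(\vep)}{(m+2)!}.
\end{align*}
\end{theorem}

\begin{remark}
This implies \cite[Theorem 2.5]{OS}. That theorem gives $(i)$ for $\theta\ge\tau_q$ with $(5^4\cdot2^{2(m+6)-q}\vee2^{2(m+5)})\vep^2$ in place of $h(\vep)$, and $(ii)$ for $\theta<\tau_q$ with $5000\vep^2$ in place of $h(\vep)$.
\end{remark}

\section{Proofs}\label{s:proofs}

After two deterministic lemmas we prove Theorem \ref{t:LD}, which requires no higher moments, and then Theorems \ref{t:SLLN} and \ref{t:CLT}.

\subsection{Preliminaries}

Faces of dimension above $m+1$ do not affect $\beta_m$. So all complexes below are finite and of dimension at most $m+1$, and $X$ denotes the $(m+1)$-skeleton of $X([n],\bp)$. Subcomplexes need not be induced or contain every vertex. We call the boundary of an $(m+1)$-simplex a \emph{hollow simplex}. The \emph{weight} of a complex $K$ is
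$$
w(K):=f_0(K)-\sum_{i=1}^{m+1}\al_if_i(K).
$$
If the vertices of $K$ lie in $[n]$, then $\P(K\subset X)=n^{w(K)-f_0(K)}$. Hence the expected number of copies of $K$ in $X$ is at most $n^{w(K)}$.

The subcomplex induced on $\ell$ vertices of a hollow simplex has weight
$$
t_\ell:=\ell-\sum_{i=1}^m\binom{\ell}{i+1}\al_i,\qquad0\le\ell\le m+2 .
$$
Thus $t_0=0$, $t_\ell=\tau_{\ell-1}$ for $1\le\ell\le m+1$, and $t_{m+2}=\theta$. Put
$$
\rho:=\tau_q\wedge\theta>0,\qquad\delta:=\psi_m-1>0 .
$$
The increments $t_{\ell+1}-t_\ell=1-\sum_{i=1}^m\binom\ell i\al_i$ are non-increasing, and strictly decreasing for $\ell\ge q$. Since $\rho=t_{q+1}\wedge t_{m+2}$, it follows that
\begin{equation}\label{e:concave}
t_\ell\ge\rho\quad\text{for }q+1\le\ell\le m+2,\qquad t_\ell>\rho\quad\text{for }q+1<\ell<m+2 .
\end{equation}

A \emph{path} is a sequence of $m$-faces in which consecutive faces share $m$ vertices.

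\begin{definition}
A complex $H$ of dimension $m$ or $m+1$ is a \emph{block} if
\begin{itemize}
\item[(a)] every face of dimension less than $m$ lies in an $m$-face, and any two $m$-faces are joined by a path in $H$;
\item[(b)] every $(m-1)$-face lies in at least two $m$-faces.
\end{itemize}
\end{definition}

By (b), a block has at least $m+2$ vertices, and the blocks with exactly $m+2$ vertices are the hollow simplex and the full $(m+1)$-simplex.

\begin{lemma}\label{l:mobius}
There are integers $c(H)$, depending only on the isomorphism type of the block $H$ and equal to $1$ for the hollow simplex, such that for every complex $K$,
\begin{equation}\label{e:mobius}
\beta_m(K)=\sum_{\text{blocks }H\subset K}c(H).
\end{equation}
\end{lemma}

\begin{proof}
Define $c$ recursively by
$$
c(H):=\beta_m(H)-\sum_{\text{blocks }H'\subsetneq H}c(H').
$$
Then \eqref{e:mobius} holds whenever $K$ is a block. The hollow simplex contains no smaller block, so its coefficient is $1$.

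Now let $K$ be arbitrary. The union of two blocks with a common $m$-face is a block. Hence the maximal blocks $K_1,\dots,K_s$ of $K$ share no $m$-faces, and every block in $K$ lies in exactly one of them. It is therefore enough to show that $\beta_m(K)=\sum_j\beta_m(K_j)$.

Given an $m$-cycle, divide the faces of its support into classes, according to whether they are joined by a path within the support. Different classes share no $(m-1)$-face. So the restriction to each class is again a cycle, and the class generates a block. Thus the space of $m$-cycles of $K$ is the direct sum of those of the $K_j$. The same holds for the spaces of $m$-boundaries, because every $(m+1)$-face generates a block and so lies in some $K_j$.
\end{proof}

The next lemma is the only combinatorial estimate we need.

\begin{lemma}\label{l:weight}
Let $H$ be a block.
\begin{itemize}
\item[$(i)$] $w(H)\le\theta$, with equality only for the hollow simplex.
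\item[$(ii)$] If a complex $G$ shares a $q$-face with $H$, then $w(G\cup H)\le w(G)+\theta-\rho$.
\item[$(iii)$] If $m+1\le D\le f_0(H)$, then $H$ has a subcomplex with $D$ vertices and weight at most $\tau_m-\delta(D-m-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be any complex, possibly empty, and let $U$ be the set of vertices of $H$ that are not in $G$. Suppose that $\sigma$ is an $m$-face of $H$ with $U\not\subset\sigma$, and let $\ell:=|\sigma\setminus U|$. We claim that
\begin{equation}\label{e:key}
w(G\cup H)-w(G)\le\theta-t_\ell-\delta\big(|U\setminus\sigma|-1\big).
\end{equation}

List the vertices of $H$, starting with those outside $U$ and then those of $U\cap\sigma$. By (a), the list can be continued so that each further vertex forms an $m$-face with $m$ earlier ones. Indeed, on a path from $\sigma$ to a face with an unlisted vertex, the first face that has an unlisted vertex has exactly one, and we list it next.

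For $u\in U$, let $d_i(u)$ be the number of $i$-faces of $H$ whose last vertex is $u$, and call $1-\sum_{i\ge1}\al_id_i(u)$ the \emph{share} of $u$. These faces are not in $G$, so the left side of \eqref{e:key} is at most the sum of the shares. We bound the shares in three groups.
\begin{itemize}
\item The vertices of $U\cap\sigma$ account for all faces of $\sigma$ that meet $U$. Their shares add up to at most $t_{m+1}-t_\ell$.
\item Each $u\in U\setminus\sigma$ has $d_i(u)\ge\binom mi$, so its share is at most $1-\psi_m=-\delta$.
\item For the very last vertex $u$, the number $d_i(u)$ counts all $i$-faces containing $u$. Fix an $m$-face $\eta\ni u$ and let $1\le i\le m$. There are $\binom mi$ such faces inside $\eta$. Each of the $\binom m{i-1}$ sets $T$ with $u\in T\subset\eta$ and $|T|=i$ lies in an $(m-1)$-face of $\eta$. By (b), it extends to a face $T\cup\{x\}$ with $x\notin\eta$, and these faces are distinct. Hence $d_i(u)\ge\binom{m+1}i$, and the share of $u$ is at most $t_{m+2}-t_{m+1}$.
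\end{itemize}
Adding these bounds, with the second used for all vertices of $U\setminus\sigma$ but the last, gives \eqref{e:key}.

For $(i)$, take $G=\emptyset$ and any $\sigma$. Then \eqref{e:key} reads $w(H)\le\theta-\delta(f_0(H)-m-2)$. It remains to note that the full $(m+1)$-simplex has weight $\theta-\al_{m+1}<\theta$.

For $(iii)$, use the same list as in $(i)$ and take the subcomplex induced on its first $D$ vertices. Its weight is the sum of their shares, which is at most $t_{m+1}-\delta(D-m-1)$.

For $(ii)$, if $U=\emptyset$ then $w(G\cup H)\le w(G)$ and we are done. Otherwise choose $u\in U$ and an $m$-face $\sigma$ of $H$ containing the common $q$-face. If $u\in\sigma$, use (b) to replace $\sigma$ by another $m$-face containing $\sigma\setminus\{u\}$. Now $u\notin\sigma$ and $\ell\ge q+1$, so \eqref{e:key} and \eqref{e:concave} give the claim.
\end{proof}

\subsection{Representation of the Betti number}

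Fix an integer $D\ge m+2$ with $\tau_m-\delta(D-m-1)\le-2m-6$. Let $L_n$ be the event that $X$ contains a block with more than $D$ vertices. There are finitely many isomorphism types of complexes on $D$ vertices, so Lemma \ref{l:weight}$(iii)$ and the union bound give
\begin{equation}\label{e:large}
\P(L_n)=O(n^{-2m-6}).
\end{equation}
Let $\B$ be the set of blocks with at most $D$ vertices, all in $[n]$, and let $I_H$ be the indicator of $\{H\subset X\}$. Define
$$
\tb:=\sum_{H\in\B}c(H)I_H,\qquad S_n:=\sum_{\text{hollow simplices }H\in\B}I_H .
$$
Lemma \ref{l:mobius} shows that
\begin{equation}\label{e:equal}
\beta_{m,n}=\tb\quad\text{outside }L_n .
\end{equation}
The blocks in $\B$ belong to a finite set of isomorphism types that does not depend on $n$, so the coefficients $c(H)$ in $\tb$ are bounded. Each of the $\binom n{m+2}$ terms of $S_n$ has mean $\pi_n:=n^{\theta-m-2}\to0$. In particular,
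\begin{equation}\label{e:mean}
\E[S_n]\le a_n\qquad\text{and}\qquad\E[S_n]\sim a_n .
\end{equation}

We construct $X$ by marking each $(i+1)$-subset of $[n]$ independently with probability $p_i$, for $1\le i\le m+1$. A set is a face when all its subsets of size at least two are marked. Each $I_H$ is then a non-decreasing function of the marks. We shall use Harris's inequality \cite{H}: if $F$ and $F'$ are both non-decreasing, or both non-increasing, functions of finitely many independent Bernoulli variables, then $\E[FF']\ge\E[F]\,\E[F']$.

\subsection{Proof of Theorem \ref{t:LD}}

Fix $\vep'\in(\vep,1)$ and put $x_n:=(1-\vep')a_n$. Let $R_n:=\sum|c(H)|I_H$, where the sum is over all $H\in\B$ other than the hollow simplices. By \eqref{e:equal}, $\beta_{m,n}\le S_n+R_n$ outside $L_n$. By Lemma \ref{l:weight}$(i)$, $\E[R_n]=o(a_n)$. So the decreasing event $\{R_n\le(\vep'-\vep)a_n\}\setminus L_n$ has probability tending to $1$, and Harris's inequality gives
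\begin{equation}\label{e:reduce}
\P\big(\beta_{m,n}\le(1-\vep)a_n\big)\ge(1-o(1))\,\P(S_n\le x_n).
\end{equation}
We bound the right side by a binomial probability in two ways.

\smallskip
\noindent\emph{Part $(i)$.} The number $Y$ of $q$-faces of $X$ is binomial with parameters $N:=\binom n{q+1}$ and $p_q$, and $Np_q\sim n^{\tau_q}/(q+1)!$. Let $y:=\lfloor(1-\vep')Np_q\rfloor$. A hollow simplex has $b:=\binom{m+2}{q+1}\ge2$ faces of dimension $q$. Given $Y=y$, these are all present with probability at most $(y/N)^b\le(1-\vep')^2p_q^b$, and the marks in other dimensions are unaffected. Hence
$$
\E[S_n\mid Y=y]\le(1-\vep')^2\,\E[S_n]\le(1-\vep')x_n ,
$$
and Markov's inequality yields
\begin{equation}\label{e:first}
\P(S_n\le x_n)\ge\vep'\,\P(Y=y).
\end{equation}

\smallskip
\noindent\emph{Part $(ii)$.} Let $\phi(s):=\max\{x_n-s,0\}$. As $\phi$ is convex, $g(s):=\phi(s+1)-\phi(s)$ is non-decreasing. Replace the terms of $S_n$, one at a time, by new independent Bernoulli variables with mean $\pi_n$. Suppose that $I$ is being replaced by $I^*$, and let $T$ be the current sum of the other terms. Both $I$ and $g(T)$ are non-decreasing in the marks and the new variables, so Harris's inequality gives
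$$
\E[\phi(T+I)]=\E[\phi(T)]+\E[Ig(T)]\ge\E[\phi(T)]+\pi_n\E[g(T)]=\E[\phi(T+I^*)].
$$
After all the replacements we obtain a binomial variable $S_n^*$ with parameters $\binom n{m+2}$ and $\pi_n$. Therefore
\begin{equation}\label{e:second}
x_n\,\P(S_n\le x_n)\ge\E[\phi(S_n)]\ge\E[\phi(S_n^*)]\ge\P\big(S_n^*=\lfloor x_n\rfloor-1\big).
\end{equation}

\smallskip
Apply Lemma \ref{l:binomial} to the right sides of \eqref{e:first} and \eqref{e:second}, and note that $\log x_n=o(n^\theta)$. Together with \eqref{e:reduce}, this proves $(i)$ and $(ii)$ with $h(\vep')$ in place of $h(\vep)$. Finally, let $\vep'\downarrow\vep$.\qed

\subsection{Proof of Theorem \ref{t:SLLN}}

We recall the facts about cumulants that we need; see \cite[Section 6.1]{JLR}. The joint cumulant of bounded random variables is
\begin{equation}\label{e:cumulant}
\kappa(Y_1,\dots,Y_r):=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{A\in\mathcal P}\E\Big[\prod_{j\in A}Y_j\Big],
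\end{equation}
where $\mathcal P$ runs over the partitions of $[r]$. It is multilinear, and it vanishes if the variables split into two non-empty families that are independent of each other. Write $\kappa_r(Y):=\kappa(Y,\dots,Y)$, with $r$ arguments. Then $\kappa_1$ is the mean, $\kappa_2$ is the variance, and
\begin{equation}\label{e:moments}
\E\big[(Y-\E[Y])^r\big]=\sum_{\mathcal P\text{ without singletons}}\ \prod_{A\in\mathcal P}\kappa_{|A|}(Y).
\end{equation}

\begin{proposition}\label{p:cumulants}
For every $r\ge1$,
$$
\kappa_r(\tb)=O\big(n^{r\theta-(r-1)\rho}\big)\qquad\text{and}\qquad
\kappa_r(\tb)-\kappa_r(S_n)=o\big(n^{r\theta-(r-1)\rho}\big).
$$
\end{proposition}

\begin{proof}
By multilinearity,
\begin{equation}\label{e:expand}
\kappa_r(\tb)=\sum_{H_1,\dots,H_r\in\B}c(H_1)\cdots c(H_r)\,\kappa(I_{H_1},\dots,I_{H_r}).
\end{equation}
Put $K:=H_1\cup\dots\cup H_r$. Each product of expectations in \eqref{e:cumulant} is at most $\P(K\subset X)$, since it contains the factor $p_i$ at least once for every $i$-face of $K$. Up to relabelling of the vertices there are boundedly many tuples $(H_1,\dots,H_r)$, and each has at most $n^{f_0(K)}$ relabellings. So each type of tuple contributes $O(n^{w(K)})$ to \eqref{e:expand}.

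Join two indices if their blocks share a $q$-face. Marks in dimensions below $q$ are deterministic, so the joint cumulant vanishes unless this graph on $[r]$ is connected. If it is connected, we can build $K$ from any chosen $H_j$ by adding the other blocks one by one, each sharing a $q$-face with an earlier one. Lemma \ref{l:weight}$(ii)$ then gives
$$
w(K)\le w(H_j)+(r-1)(\theta-\rho)\qquad\text{for every }j .
$$
By Lemma \ref{l:weight}$(i)$, $w(K)\le r\theta-(r-1)\rho$, and the inequality is strict unless all the $H_j$ are hollow simplices. The terms of \eqref{e:expand} in which they all are hollow simplices add up to $\kappa_r(S_n)$.
\end{proof}

For $j\ge2$ the proposition gives $\kappa_j(\tb)=O(n^{j(\theta-\rho/2)})$. By \eqref{e:moments} and Markov's inequality, for all $\vep>0$ and $r\ge1$,
$$
\P\big(|\tb-\E[\tb]|>\vep n^\theta\big)\le\frac{\E\big[(\tb-\E[\tb])^{2r}\big]}{(\vep n^\theta)^{2r}}=O(n^{-r\rho}).
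$$
This is summable in $n$ when $r>1/\rho$, and so is $\P(L_n)$. Moreover, $\E[\tb]\sim a_n$ by \eqref{e:mean} and the case $r=1$ of the proposition. The theorem follows from \eqref{e:equal} and the Borel--Cantelli lemma.\qed

\subsection{Proof of Theorem \ref{t:CLT}}

The quantity $s_n^2$ is of exact order $n^{2\theta-\rho}$. Proposition \ref{p:cumulants} and Lemma \ref{l:variance} therefore give
$$
\frac{\kappa_2(\tb)}{s_n^2}\to1,\qquad\frac{\kappa_r(\tb)}{s_n^r}=O\big(n^{-(r/2-1)\rho}\big)\to0\quad\text{for }r\ge3 .
$$
By \eqref{e:moments}, every moment of $(\tb-\E[\tb])/s_n$ converges to the corresponding moment of $\mathcal N(0,1)$. Hence $(\tb-\E[\tb])/s_n\Rightarrow\mathcal N(0,1)$.

It remains to remove the truncation. We have $0\le\beta_{m,n}\le n^{m+1}$ and $\|\tb\|_2=O(n^\theta)$, where $\theta\le m+2$. By \eqref{e:equal}, \eqref{e:large} and the Cauchy--Schwarz inequality,
$$
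\E\big[|\beta_{m,n}-\tb|\big]\le\big(\|\beta_{m,n}\|_2+\|\tb\|_2\big)\,\P(L_n)^{1/2}=O(n^{-1}).
$$
Since $s_n\to\infty$, we may replace $\tb$ and its mean by $\beta_{m,n}$ and its mean.\qed

\begin{remark}\label{r:cond}
In our notation, condition (2.6) of \cite{OS} requires
$$
\tfrac32\rho+t_{\ell_{123}}-t_{\ell_{12}}-t_{\ell_{13}}-t_{\ell_{23}}<0
$$
for any three $(m+2)$-sets whose pairwise intersections have sizes $\ell_{ij}\in\{k+2,\dots,m+1\}$, where $\ell_{123}$ is the size of the triple intersection. Put $d:=\ell_{12}+\ell_{13}-\ell_{123}$, so that $q+1\le d\le m+2$. Concavity of $(t_\ell)$ gives $t_{\ell_{12}}+t_{\ell_{13}}\ge t_{\ell_{123}}+t_d$. By \eqref{e:concave}, the left side above is at most $-\rho/2$. So the condition always holds under \eqref{e:assump}.
\end{remark}

\section{Appendix}

\begin{lemma}\label{l:binomial}
Let $Y$ be binomial with parameters $N$ and $p$, where $p\to0$ and $\mu:=Np\to\infty$. If $y$ is an integer with $y/\mu\to1-\vep\in(0,1)$, then $\log\P(Y=y)=-h(\vep)\mu+o(\mu)$.
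\end{lemma}

\begin{proof}
Since $p\to0$ and $y/N\to0$,
$$
\P(Y=y)=\binom Nyp^y(1-p)^{N-y}=\frac{\mu^y}{y!}\,e^{-\mu+o(\mu)} .
$$
By Stirling's formula, the logarithm of this is $y\log(\mu/y)+y-\mu+o(\mu)$.
\end{proof}

\begin{lemma}\label{l:variance}
$\Var(S_n)\sim s_n^2$.
\end{lemma}

\begin{proof}
The number of ordered pairs of hollow simplices with $\ell$ common vertices is asymptotic to $n^{2(m+2)-\ell}/\big(\ell!\,((m+2-\ell)!)^2\big)$. The covariance of their indicators is $\pi_n^2(n^{\ell-t_\ell}-1)$. This is zero for $\ell\le q$, while $\ell-t_\ell\ge\al_q>0$ for $\ell\ge q+1$. Hence
$$
\Var(S_n)\sim\sum_{\ell=q+1}^{m+2}\frac{n^{2\theta-t_\ell}}{\ell!\,((m+2-\ell)!)^2}.
$$
The first and last terms add up to $s_n^2$, and the others are $o(n^{2\theta-\rho})$ by \eqref{e:concave}.
\end{proof}

\end{document}
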